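# A flat phase of hypercubic random surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations give the entropy exponent $\gamma=1/2$ for spherical hypercubic random surfaces, with or without self-bendings. We prove that in both ensembles, and in every dimension $d\ge3$, this universality fails at a finite coupling to the extrinsic curvature. At large coupling the total weight of surfaces of area $A$ is $\exp(\beta_cA-\Theta(\sqrt A))$, so no finite $\gamma$ exists. The Hausdorff dimension is two, and the string tension vanishes linearly at $\beta_c$. For the original model we prove that the string tension is at least $\sqrt{\beta-\beta_c}$. The unrestricted model therefore has a crumpling transition at finite coupling.

---

Weingarten's model [1] represents the world sheet of a string by plaquettes glued together in $\mathbb Z^d$. Durhuus, Fröhlich and Jónsson [2] showed that spherical surfaces have the branched polymer exponent $\gamma=1/2$, provided that the susceptibilities of the model and of a coarse-grained version both diverge. Under the same proviso, the conclusion holds at every finite coupling to the extrinsic curvature [3]. Simulations of surfaces without self-bendings in $d=4$ first suggested $\gamma=1/4$ [4]. Bilke, Burda and Petersson [5] traced this to finite size effects and found $\gamma=1/2$ in both ensembles. They asked whether a finite local coupling can change the fractal structure.

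The closest earlier work on this question is numerical. Bilke [6] observed a first order transition to a flat phase in $d=3,4$. He could not measure $\gamma$ there, and inferred that it is large and negative. For self-avoiding vesicles, Orlandini et al. [7] observed a stiff phase and compared its critical point to a droplet singularity. Low temperature order has been proved for gonihedric surfaces [8], which are spin interfaces of unrestricted topology. We know of no proof of a flat phase in Weingarten's model.

Here we give such a proof, with or without self-bendings, and find the law that replaces $A^{\gamma-3}$. The analytic method is that of Pirogov, Sinai and Zahradník [9], with a size-dependent stability range as in Isakov's work on the Ising model [10]. The new difficulty is geometric. A flat part of a surface can cover its plane many times, with branch points that cost no bending energy. We show that it can be cut into one-sheeted pieces, with each connected system of cuts no longer than a constant times the number of bends it contains.

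A *surface* $S$ is a quadrangulation of the oriented sphere with a map $\pi$ to $\mathbb Z^d$ that sends each face isomorphically onto a plaquette. Surfaces are counted up to isomorphism and translation. An edge has weight $1$ if its two plaquettes continue each other in a plane, $b>0$ if they form a right angle, and $c\ge0$ if they coincide (a self-bending). Edges of the last two kinds are *bent*. Let $w(S)$ be the product of the edge weights and $C(S)$ the order of the symmetry group, and put
$$\mathcal N(A)=\sum_{|S|=A}\frac{w(S)}{C(S)},\qquad \beta_c=\limsup_{A\to\infty}\frac{\ln\mathcal N(A)}A .$$
The area $A=|S|$ is even, since the projection on each coordinate plane has degree zero. At curvature coupling $\lambda$, the unrestricted and restricted ensembles are
$$(b,c)=(e^{-\lambda},e^{-2\lambda})\qquad\text{and}\qquad (b,c)=(e^{-\lambda},0).$$
The two models of [5] have $\lambda=0$.

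Let $W(L)$ be the sum of $w\,e^{-\beta A}$ over discs bounded by an $L\times L$ square in the $(1,2)$ plane. Boundary edges are weighted as if the disc were continued by the exterior of the square. The string tension is $\sigma(\beta)=-\limsup_L L^{-2}\ln W(L)$. All distances are taken in the maximum norm of the target space.

**Theorem 1.** *Let $d\ge3$ and $\varepsilon=\max(b,c)\le d^{-10^6}$.*

*(i) For all large even $A$,*
$$b^{\,80\sqrt A}\le\mathcal N(A)\,e^{-\beta_cA}\le\varepsilon^{\sqrt A/10^5}.$$

*(ii) There is $M$ such that, for large even $A$, a random surface of area $A$ has diameter between $\sqrt A/M$ and $M\sqrt A$ with probability at least $1-e^{-\sqrt A}$.*

*(iii) For $\beta\ge\beta_c$ we have $\beta-\beta_c\le\sigma(\beta)\le2(\beta-\beta_c)$.*

**Theorem 2.** *Let $d\ge3$ and $c\ge1$. Then $\sigma(\beta)\ge\sqrt{\beta-\beta_c}$ for all $\beta>\beta_c$.*

Both proofs use a standard concatenation argument, cf. [11]. Root a surface at a directed edge. The *type* $\tau$ of the root consists of its direction and the directions of its left and right plaquettes. Let $\mathcal R_\tau(A)$ be the total weight of rooted surfaces of this type, so that $\sum_\tau\mathcal R_\tau(A)=4A\,\mathcal N(A)$.

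Slit two such surfaces along their roots and glue the slits together. Both new edges have type $\tau$. If one is taken as the root, the other is determined by the area between them. Hence
$$\mathcal R_\tau(A+A')\ge\mathcal R_\tau(A)\,\mathcal R_\tau(A'),\qquad\text{and so}\qquad \mathcal R_\tau(A)\le e^{\beta_cA}.\tag{1}$$

We begin the proof of Theorem 1 with plane geometry. A *gluing* is a finite set of oriented polygons whose sides are paired so as to form disjoint spheres. The boundary of each polygon is mapped to a closed walk in $\mathbb Z^2$, and paired sides traverse the same unit edge in opposite directions. Three operations preserve the property of forming spheres:

- pinching a polygon into two;
- shrinking a pair of sides to points;
- removing a 2-gon and pairing its neighbours.

In the planar dual graph they split a vertex, delete an edge and smooth a vertex of degree two. Empty components are discarded.

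Call a polygon *positive* if it is an anticlockwise unit square. Call it *negative* if it is the clockwise boundary of a dyadic square $[jr,(j+1)r]\times[kr,(k+1)r]$, with side $r\in\{1,2,4,\dots\}$.

**Lemma 1.** *In a gluing of positive and negative polygons one can mark at most $\sum(240r-80)$ edges, the sum running over the negative polygons, with the following property. No two distinct positive squares with the same image are joined by a chain of positive squares adjacent across unmarked edges.*

*Proof.* Measure angles on the left of each boundary walk. A negative polygon then has angle $3\pi/2$ at its four corners and $\pi$ at its other vertices. The angles at a vertex $v$ add up to $2\pi k_v$ with an integer $k_v\ge1$. On a sphere with $p$ positive and $m$ negative polygons, $\sum_vk_v=p+2\sum r+m$, and Euler's formula gives $2+p+2\sum r-m$ vertices. Thus
$$\sum_v(k_v-1)=2m-2.\tag{2}$$
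In particular, a gluing without negative polygons is empty. We use induction on $\sum r$, and now let $m$ count all negative polygons.

Call $v$ *singular* if $k_v\ge2$ or if $v$ is a corner of a negative unit square. By (2), at most $16m+4m$ positive squares have a singular corner. Mark all their edges, at most $80m$ in number. Call the other positive squares *regular*.

Shrink every second column and every second row of the plane to zero width, and remove the resulting 2-gons. Negative polygons of side $r\ge2$ become negative polygons of side $r/2$. Of the four choices of parity, take one for which at most a quarter of the $m_1$ negative unit squares survive. Apply the induction hypothesis to this coarse gluing.

A regular square has one corner with both coordinates odd. This corner lies on no negative polygon, because the larger ones run along even lines. It is therefore the centre of a $2\times2$ block of positive squares, exactly one of which survives.

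Suppose that regular squares of different blocks share an edge $e$. One end of $e$ is the midpoint of a side of both blocks. That vertex is not singular, so the blocks share the whole side, and their survivors are adjacent in the coarse gluing. Mark $e$ if the coarse edge between the survivors is marked. Each coarse mark produces at most two marks.

An unmarked chain consists of regular squares and gives an unmarked coarse chain. If its ends have the same image, they therefore lie in the same block, and so coincide. The number of marks is at most
$$80m+2\Big[\sum_{r\ge2}(120r-80)+160\,\frac{m_1}4\Big]=\sum(240r-80).\qquad\square$$

The *fill* of a compact plane set is its union with the bounded components of its complement. A *spot* is a finite connected subcomplex $K$ of the square lattice that equals its fill. Its closed $1/4$-neighbourhood $K^+$ is a disc. A *domain* $\Lambda$ is a bounded, simply connected, open union of open lattice cells. We write $|K|$ and $|\Lambda|$ for the numbers of plaquettes, $|\partial K|$ for the number of boundary edges of $K$, and $|\partial\Lambda|$ for the length of the boundary walk of $\Lambda$.

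A *flat map* is a finite map on the sphere, together with a map $\pi$ sending its edges to unit edges of $\mathbb Z^2$. Some faces are *squares*, mapped with positive orientation onto unit squares. The others are *holes*, and one of these is the *outer* hole. The image of a hole means the image of its boundary. In an *unbounded* flat map, the place of the outer hole is taken by the exterior of a large square in the plane.

Consider a simple closed curve, running through squares, that is mapped bijectively onto some $\partial K^+$. Its *inside* is the side that is locally mapped into $K^+$. Suppose that the inside does not contain the outer hole (or infinity), and that its holes are mapped into $K$. The number of preimages of a generic point changes only across the images of the curve and of the holes. This gives:

> **(D)** The inside covers nothing beyond $K^+$. It covers exactly once the part of $K^+$ outside the filled image of its holes.

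If this filled image is $K$ itself, the part of the inside over $K$, including its holes, is a *patch on $K$*. In general, (D) shows that each component of the filled image carries a patch.

A *cut* of a flat map is a set $X$ of edges, containing the edges of all holes, such that $\pi$ is injective on every *piece*. The pieces are the components of the complement of $X$ other than holes. Under adjacency, the pieces and the components of $X$ form a tree. We root it at the component bordering the outer hole, or at the unbounded piece.

For a bounded piece $D$, call the bounded components of the complement of $\pi(D)$ its *gaps*. Adding them to $\pi(D)$ gives a domain $\Lambda_D$. The boundary of $D$ corresponding to $\partial\Lambda_D$ is its *rim*.

**Lemma 2.** *A finite flat map without patches, whose holes have total perimeter $\ell$, has a connected cut with at most $4000\ell$ edges.*

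*Proof.* We first find a cut that need not be connected. Pinch the holes at repeated lattice points until each is a 2-gon or a simple loop. Remove the 2-gons, and fill each anticlockwise loop with the unit squares it encloses.

A clockwise loop of length $l$ has width and height at most $l/2-1$. It therefore lies strictly inside a $2\times2$ block of dyadic squares of side $r$, where $l/2\le r<l$. Fill this hole with the positive squares between the loop and the boundary of the block, and with the four dyadic squares as negative polygons. Now $\sum r\le4\ell$. The marks of Lemma 1, together with the edges of the holes, give a cut of the original map with at most $961\ell$ edges.

Next we arrange that every piece has its rim on its parent. Suppose that the rim of $D$ lies on a child $T$. Join the gap belonging to the parent to $\partial\Lambda_D$ by a horizontal lattice segment in $\Lambda_D$. Its length is at most $|T|$. Add the edges of $D$ over this segment to the cut. The resulting subpieces have their rims on the merged parent component. Doing this for all such $D$ at most doubles the cut. Let $X$ be a smallest cut with this rim property, so that $|X|\le1922\ell$.

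Finally we connect $X$. Working from the leaves of the tree towards the root, define plane graphs
$$Y_D=\bigcup_{T'\text{ child of }D}Y_{T'},\qquad Y_T=\pi(T)\cup\bigcup_{D\text{ child of }T}\{\text{edges of }Y_D\text{ not in }\Lambda_D\}.$$
We show inductively that $Y_T$ is connected and that its fill contains the images of all components descending from $T$. Assume this for the children of a piece $D$, and let $T$ be its parent. Then $Y_D$ contains the boundaries of all gaps of $D$, and each component of $Y_D$ contains at least one of them.

Suppose that a component of $Y_D$ lies in $\Lambda_D$, and let $K$ be its fill. The curve $\partial K^+$ avoids $Y_D$ and surrounds a gap, so it lies in $\pi(D)$. By the induction hypothesis, all holes inside its lift are mapped into $K$. If there is such a hole, (D) produces a patch. If there is none, $\pi$ is injective inside the lift, and the components of $X$ lying there can be deleted. Both cases are contradictions.

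Thus every component of $Y_D$ reaches $\partial\Lambda_D\subset\pi(T)$. This proves the inductive claim for $T$. It also shows that the edges of $D$ lying over $Y_D$, together with the children of $D$, are all connected to the rim. Add these edges to $X$, for every $D$. An edge of $X$ causes at most one addition, because its image is dropped at the first $\Lambda_D$ that contains it. The result is a connected cut with at most $3844\ell$ edges. $\square$

**Lemma 3.** *Every flat map, finite or unbounded, has a cut with the following properties.*

*(a) Each component $T$ satisfies $|T|\le12000\,\ell(T)$, where $\ell(T)$ is the total perimeter of the holes that it borders.*

*(b) Each component $T$ other than the root, together with everything that it separates from the root, is a patch on some spot $K_T$.*

*Proof.* We use induction on the number of holes. For a finite map without patches, apply Lemma 2. An unbounded map without patches is the plane, by (D), and we take the empty cut.

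Otherwise choose a minimal patch $P$, on a spot $K$, and let $\ell_P$ be the perimeter of its holes. Viewed as a flat map by itself, $P$ has no patches. Its outer hole has perimeter at most $2\ell_P$, since every edge of $\partial K$ lies in the image of one of its other holes. By Lemma 2 it has a connected cut $X_P$ with at most $12000\ell_P$ edges.

Replace $P$ by a copy of $K$, and let $X'$ be the cut given by induction. Let $X$ consist of $X_P$ and the edges of $X'$ outside this copy. Each piece of $X$ is contained in a piece of $X_P$ or of $X'$, so $X$ is a cut. The components of $X'$ that meet the copy merge with $X_P$ into one component $T^*$. The other components are unchanged. This proves (a).

An unchanged component $T$ still satisfies (b), since any new holes in its patch are mapped into $K\subset K_T$.

Suppose that $T^*$ is not the root. Take the piece $D$ of $X'$ furthest from the root such that the copy of $K$ lies in the union of $D$ and the patches of its children. If the patch of a child meets the copy, then so does the child itself, by the choice of $D$. Let $K^*$ be the fill of the union of $K$ and the spots of these children. Then $\partial(K^*)^+$ lies in $\pi(D)$. The holes inside its lift have filled image exactly $K^*$, and the boundary of the resulting patch belongs to $T^*$. This proves (b). $\square$

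We now return to $\mathbb Z^d$. A *sheet* is obtained from a coordinate plane by replacing a large square with any disc having the same boundary. Cut a sheet along its bent edges, and cap the boundary circles of the unbounded part by holes. This gives an unbounded flat map. The filled image of its holes is the *shadow* of the sheet.

If the shadow is a single spot $K$, we call the patch on $K$, with the rest of the surface restored in its holes, a *defect on $K$*. By (D), sheets correspond bijectively to finite sets of defects on disjoint spots, and the weights multiply. A defect $P$ on $K$ has area $a(P)\ge|K|$, because its projection covers $K$.

Put $C_0=24000$, and write $B(T)$ for the number of bent edges in a subgraph $T$.

**Lemma 4.** *A closed surface with a marked bent edge, or a defect, has a connected subgraph $T$ with the following properties.*

- *$T$ contains the marked edge or the boundary, respectively.*
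- *Each face of $T$ in the surface is a domain $\Lambda_j$ in a lattice plane, with defects inserted on disjoint spots in $\Lambda_j$.*
- *$|T|\le C_0B(T)$.*

*The same holds for a disc counted by $W(L)$, with $|T|\le C_0(B(T)+4L)$.*

*Proof.* Cut along all bent edges, treating the boundary of the disc as bent. For a defect, do this in the corresponding sheet. Each part becomes a flat map in some lattice plane. The parts and the components of the graph of bent edges form a tree. As the outer hole of each bounded part, take the one facing the marked edge, the boundary or infinity.

Apply Lemma 3 to every part, and let $T$ be the component of the union of the cuts that contains the marked edge or the boundary. For a defect, (b) and the connectedness of the shadow show that the unbounded piece has exactly one child, which contains the boundary of the defect. Each bent edge contributes $2$ to the total perimeter of the holes, so (a) bounds $|T|$. Property (b) describes the faces. $\square$

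We call $T$ a *frame*, and write $n=|T|$ and $V=\sum_j|\Lambda_j|$. There are at most $12^n$ rooted planar maps with $n$ edges [12]. Hence there are at most $(24d)^n$ rooted frames with the root at a given lattice point. A frame determines its domains, and the frame and the inserted defects determine the surface. We have
$$\sum_j|\partial\Lambda_j|\le2n,\qquad V\le n^2/4.$$
If the surface has diameter at most $\Delta$, counting rows gives $|\Lambda_j|\le\Delta|\partial\Lambda_j|/2$. If it has area at most $N$, then $V\le N$. Under these two conditions,
$$V\le Rn,\qquad R=\min(\sqrt N,\Delta).\tag{3}$$
Projecting the frame with its bare domains shows that $V\ge|K|$ for a defect on $K$, and $V\ge L^2$ for a disc. For a defect we also have $n\ge|\partial K|$.

We can now sum over defects. Assume the hypothesis of Theorem 1 and set
$$\kappa=\frac{\ln(1/\varepsilon)}{4C_0},\qquad q=24d\,e^{9-2\kappa}\le\frac1{500}.$$
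By Lemma 4, the edges of a frame have weight at most $e^{-4\kappa n}$, with an extra factor $\varepsilon^{-4L}$ for a disc.

Fix $\Delta\le\infty$, and allow only defects of area at most $N$ and diameter at most $\Delta$. Up to translation there are finitely many. For a defect $P$ on $K$, let $\rho(P)$ be the largest distance of a point of $P$ from $K$, and put
$$z(P)=w(P)\,e^{-\beta(a(P)-|K|)},\qquad u(P)=a(P)+e^{\rho(P)}.$$
Let $\Xi_N(\Lambda)$ be the sum of $\prod z(P)$ over sets of allowed defects on disjoint spots in $\Lambda$, and let $\langle\cdot\rangle_\Lambda$ be the corresponding average. The interior $K^\circ$ of a spot is a disjoint union of domains, over which $\Xi_N$ factorizes.

For the open square $\Lambda_L$ of side $L$, supermultiplicativity gives a finite limit
$$f_N(\beta)=\lim_L L^{-2}\ln\Xi_N(\Lambda_L)\ge0 .$$
It is convex and nonincreasing in $\beta$, and nondecreasing in $N$ and $\Delta$. Put $\sigma_N(\beta)=\beta-f_N(\beta)$.

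**Lemma 5.** *If $\sigma_N(\beta)\ge-2\kappa/R$, then $f_N(\beta)\le1$, and for all spots and domains*
$$\sum_{P\text{ on }K}z(P)\,u(P)\le250^{-|\partial K|}\,\Xi_N(K^\circ),\tag{4}$$
$$\big|\ln\Xi_N(\Lambda)-f_N|\Lambda|\big|\le2|\partial\Lambda|,\qquad \Big\langle\sum_Pu(P)\Big\rangle_\Lambda\le|\Lambda|.\tag{5}$$

*Proof.* We first show that (4) implies the other assertions. Put $\zeta(K)=\sum_{P\text{ on }K}z(P)/\Xi_N(K^\circ)$. Two spots with disjoint boundaries are disjoint or nested. Expanding the interiors repeatedly therefore expresses $\Xi_N(\Lambda)$ as the sum of $\prod\zeta(K)$ over sets of spots in $\Lambda$ with disjoint boundaries. This is a hard-core gas of the connected graphs $\partial K$.

At most $16^m$ connected graphs with $m$ edges contain a given vertex $x$, and each has at most $2m$ vertices. Writing $v(K)$ for the number of vertices of $\partial K$, we get
$$\sum_{\partial K\ni x}\zeta(K)\,e^{v(K)}\le\sum_{m\ge1}(16e^2/250)^m<1.$$
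Under this condition, the Kotecký–Preiss theorem [13] expresses $\ln\Xi_N(\Lambda)$ as a sum of translation invariant terms, indexed by connected clusters of these graphs in $\Lambda$. The absolute values of the terms containing a given vertex add up to at most $1$.

Share each term equally among its vertices. In the whole plane each vertex receives $f_N$, so $f_N\le1$. The clusters that meet $\Lambda$ and leave it contribute at most $|\partial\Lambda|$. The number of lattice points in $\Lambda$ is $|\Lambda|-|\partial\Lambda|/2+1$. This proves the first bound in (5).

A given defect $P$ on $K$ is present with probability at most $z(P)/\Xi_N(K^\circ)$, since it can be replaced by any configuration in $K^\circ$. Summing (4) over $K\subset\Lambda$ proves the second bound.

We prove (4) by induction on $N$. For $N=0$ there are no defects. The hypothesis for $N$ implies the hypothesis for $N-1$, so we may use (5) at level $N-1$.

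Take a frame of an allowed defect $P$ on $K$. The defects $P'$ in its faces have area at most $N-1$ and diameter at most $\Delta$. Moreover,
$$z(P)\le e^{-4\kappa n}e^{-\beta(V-|K|)}\prod z(P').$$
Since $a(P)\le V+\sum a(P')$ and $\rho(P)\le n+\max\rho(P')$, with an empty maximum read as $0$, we also have
$$u(P)\le2e^n\Big(1+\sum u(P')\Big).$$
By (5), the sum of $u(P)\prod z(P')$ over the inserted defects is at most
$$2e^n(1+V)\,e^{f_{N-1}V+4n}\le e^{f_{N-1}V+7n}.$$
Also $\Xi_N(K^\circ)\ge\Xi_{N-1}(K^\circ)\ge e^{f_{N-1}|K|-2n}$. The contribution of one frame to the left side of (4), divided by $\Xi_N(K^\circ)$, is thus at most
$$e^{(9-4\kappa)n}\,e^{-\sigma_{N-1}(\beta)(V-|K|)}\le e^{(9-2\kappa)n}.$$
Here we used $0\le V-|K|\le Rn$ and $\sigma_{N-1}\ge\sigma_N\ge-2\kappa/R$. The sum over frames is at most $\sum_{n\ge|\partial K|}q^n\le250^{-|\partial K|}$. $\square$

*Proof of Theorem 1.* The function $\sigma_N$ is continuous and has slope at least $1$, so it has a unique zero $\beta_{N,\Delta}$. By Lemma 5 this zero is at most $1$. By the second bound in (5), the slope is at most $2$ on the half-line where $\sigma_N\ge-2\kappa/R$.

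The zeros increase with $N$ and $\Delta$. Let $\beta_*=\lim_N\beta_{N,\infty}$. The slope bound shows that
$$\text{Lemma 5 applies whenever }\beta\ge\beta_*-\kappa/R.\tag{6}$$
For $\Delta=\infty$ and $\beta\ge\beta_*$ we may let $N\to\infty$. By monotone convergence (5) then holds without a cutoff, and
$$\beta-\beta_*\le\sigma_\infty(\beta)\le2(\beta-\beta_*).\tag{7}$$

Consider the closed surfaces of area $A$ and diameter at most $\Delta$. Each has a bent edge, and hence a frame. Take $N=A$ and $\beta=\beta_*-\kappa/R$. The diameter is at most $n+2\max\rho(P')$, so $e^{\operatorname{diam}(S)/2}\le e^n(1+\sum u(P'))$. By (3), (5) and (6), one frame contributes at most
$$e^{-4\kappa n}\,e^n(1+V)\,e^{4n-\sigma_N(\beta)V}\le e^{(9-2\kappa)n}$$
to the sum of $w(S)\,e^{-\beta A+\operatorname{diam}(S)/2}$. Since $\sum_{n\ge1}q^n<1$,
$$\sum_{|S|=A,\ \operatorname{diam}(S)\le\Delta}w(S)\,e^{\operatorname{diam}(S)/2}\le\exp\Big(\beta_*A-\frac{\kappa A}{\min(\sqrt A,\Delta)}\Big).\tag{8}$$
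In particular $\mathcal N(A)\le e^{\beta_*A-\kappa\sqrt A}$.

For the lower bound, take a cube of side $L$ and insert defects in its six open faces. Root it at a fixed right-angled edge, of type $\tau$. The component of bent edges through the root identifies the cube, so different insertions give different rooted surfaces. At $\beta=\beta_*$, by (5) and (7), their total weight is at least $b^{12L}e^{-48L}$.

The mean excess area is at most $6L^2$, so at least half of this weight comes from areas in $[6L^2,18L^2]$. Hence some $A_L$ in this interval satisfies
$$\mathcal R_\tau(A_L)\,e^{-\beta_*A_L}\ge\frac{b^{12L}e^{-48L}}{26L^2}\ge b^{13L}.$$

Given a large even $A$, subtract $A_L$ with $L=\lfloor\sqrt{(A-10)/18}\rfloor$, and repeat with the remainder while $L\ge1$. Each step reduces $A-10$ by at least a twelfth of its value, so the sides used add up to at most $6\sqrt A$. The last remainder is an even number in $[10,28)$. It is a sum of areas $4k+2$ of $1\times1\times k$ boxes, which have no self-bendings. By (1),
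$$\mathcal N(A)\ge\frac{\mathcal R_\tau(A)}{4A}\ge\frac{\text{const}}{A}\,b^{78\sqrt A}\,e^{\beta_*A}.$$
Thus $\beta_c=\beta_*$, and (i) follows.

Dividing (8) by the lower bound in (i), first with $\Delta=\infty$ and then with $\Delta=\sqrt A/M$, gives
$$\Pr(\operatorname{diam}>M\sqrt A)\le b^{-80\sqrt A}e^{-M\sqrt A/2},\qquad \Pr(\operatorname{diam}<\sqrt A/M)\le b^{-80\sqrt A}e^{-\kappa M\sqrt A}.$$
A large $M$ gives (ii).

Finally let $\beta\ge\beta_c$. Discs with all their defects in $\Lambda_L$ bound $W(L)$ from below. Summing over frames, with $V\ge L^2$ and $\sigma_\infty\ge0$, bounds it from above:
$$e^{-\sigma_\infty L^2-8L}\le W(L)\le\varepsilon^{-4L}e^{-\sigma_\infty L^2}.$$
So $\sigma=\sigma_\infty$, and (7) is (iii). $\square$

The bound for flexible surfaces comes from the freedom to reverse ribbons. An *$i$-ribbon* is a maximal strip of plaquettes joined across edges parallel to axis $i$. For fixed $i$, the middle lines of the ribbons are disjoint simple curves. They divide a closed surface into regions that form a tree, and the coordinate $x_i$ is constant on the vertices of each region. Reversing the increment of $x_i$ across any ribbon gives another surface.

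*Proof of Theorem 2.* Fix all data except the increments across the $i$-ribbons. An edge weight depends on them only if the edge lies within a region and both its plaquettes belong to $i$-ribbons. The weight is $c$ if the two ribbons lead away from the region in the same direction, and $1$ otherwise. Since $c\ge1$, each region carries a ferromagnetic Ising weight, without external field, in the outward signs of its ribbons.

By symmetry, the sum over everything beyond a ribbon does not depend on its sign. Griffiths' inequality $\langle ss'\rangle\ge0$ [14] therefore gives:

> **(G)** Two outward signs of a region are at least as likely to agree as to disagree.

Fix two vertices of a closed surface of area $A$. Let $\xi_1,\dots,\xi_m$ be the successive increments of $x_1$ across the 1-ribbons that separate them. Then $m\le A/2$. The sign $\xi_1$ is fair. By the tree structure, the products $\xi_j\xi_{j+1}$ are independent of it and of each other. By (G), each equals $+1$ with probability at most $1/2$.

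The sequence can thus be generated by deciding independently at each step whether to reverse the previous sign or to draw a fresh fair sign. Given these decisions, each alternating run sums to $0$ or to an independent fair sign. The bound $\cosh t\le e^{t^2/2}$ now yields
$$\Pr\Big(\sum_j\xi_j\ge L\Big)\le e^{-L^2/A}.\tag{9}$$

In a disc counted by $W(L)$, the $L$ 2-ribbons starting on the left side end on the right side at the same heights. They are described by walks $\omega_1,\dots,\omega_L$ from $0$ to $Le_1$ with no steps along axis 2. Let $\omega_0=\omega_{L+1}$ be the straight walk, representing the exterior rows.

Let $y(\omega)$ be the weight of a ribbon, including its area and its inner edges. Let $G(\omega,\omega')$ be the total weight of the possible fillings between a ribbon $\omega$ below and a ribbon $\omega'$ above, including the edges along them. The fillings may be pinched or have no plaquettes. Below, $C$ denotes constants independent of $L$. Bounding a matrix product by Hilbert–Schmidt norms gives
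$$W(L)\le C^L\sum G(\omega_0,\omega_1)\,y(\omega_1)\cdots y(\omega_L)\,G(\omega_L,\omega_{L+1})\le C^Le^{\beta L}H^{(L+1)/2},\tag{10}$$
where
$$H=\sum_{\omega,\omega'}y(\omega)\,y(\omega')\,G(\omega,\omega')^2.$$

Let $\tilde G$ be the same sum as $G$, with edge weights computed as if both ribbons lay below the filling. All 2-ribbons within a filling are closed. Applying (G) to the region along its boundary, with the two bounding ribbons as additional spins, gives $G\le\tilde G$.

Now join $\omega$ and the reverse of $\omega'$ into one closed ribbon. Cap it above by a filling, and below by the mirror image of another filling. The resulting closed surfaces have total weight $y(\omega)y(\omega')\tilde G(\omega,\omega')^2$, times the weights of the two junction edges, each at least $\min(1,b)$.

A surface with these two edges marked, the first as its root, determines both walks and both fillings. The marked edges differ by $Le_1$. Hence (1) and (9) give, for $0<t<\beta-\beta_c$,
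$$H\le C\sum_AA\,e^{-(\beta-\beta_c)A-L^2/A}\le C_t\,e^{-2L\sqrt t}.$$
Inserting this in (10) gives $\sigma(\beta)\ge\sqrt t$. Let $t\uparrow\beta-\beta_c$. $\square$

The two theorems can be compared through the order parameter
$$\eta=\limsup_{\beta\downarrow\beta_c}\frac{\beta-\beta_c}{\sigma(\beta)}.$$
When $\sigma(\beta_c)=0$, it measures the ratio of projected to actual area as the tension vanishes. In the unrestricted ensemble $\eta=0$ for all $\lambda\le0$, while $\eta\ge1/2$ for $\lambda\ge10^6\ln d$. So $\eta$ fails to be analytic at some finite $\lambda\ge0$, in every dimension $d\ge3$. This is the transition asked about in [5].

There is no conflict with [3]. By Theorem 1(i), the susceptibility $\sum_AA^2\mathcal N(A)e^{-\beta A}$ and all its derivatives stay finite as $\beta\downarrow\beta_c$, so the divergence assumed there fails at large coupling. The large negative exponent inferred in [6] is, in our range of couplings, $\gamma=-\infty$. In both ensembles the correction to exponential growth is $\exp(-\Theta(\lambda\sqrt A))$.

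In conclusion, stiff hypercubic surfaces are flat, with Hausdorff dimension two, whether or not self-bendings are allowed. Our threshold is far above the numerical transition point of [6], which is $\lambda\approx0.82$ for $d=4$ in our normalization. We have not proved that the transition is of first order, or that it occurs at strictly positive $\lambda$. For $d=4$, the value $\gamma=1/2$ at $\lambda=0$ still rests on the conditional argument of [2] and on simulations. In the restricted ensemble the flat phase is proved here, while the existence of a second phase rests on the measurements of [5].
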